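\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
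\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title{Designs in modules over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05, 51C05, 05D40}

\begin{abstract}
Let $R$ be a finite commutative local Frobenius ring, such as $\Z/p^\ell\Z$, and let $S\subsetneq Q$ be finite $R$-modules. We ask when the copies of $S$ in $R^n$ can be covered exactly $\lambda$ times by copies of $Q$. We prove that for large $n$ this is possible whenever the covering equations have a solution in integers. This extends the theorem of Keevash, Sah and Sawhney from fields to rings. Over a chain ring the criterion is reduced to one about flags over the residue field, so that for modules of given types the answer depends only on the size of that field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $R$ be a finite commutative local ring with maximal ideal $\m$ and residue field $\F_q$ of characteristic $p$. Assume that $R$ is Frobenius, that is, injective as a module over itself. The basic examples are the chain rings, in which $\m$ is principal, such as $\Z/p^\ell\Z$ and $\F_q[x]/(x^\ell)$. Fix finite $R$-modules $S\subsetneq Q$ and put $V=R^n$. Submodules isomorphic to $S$ are called \emph{points}, and submodules isomorphic to $Q$ are called \emph{blocks}.

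A \emph{design of index $\lambda$} in $V$ is a set of blocks such that every point lies in exactly $\lambda$ of them. For $\lambda=1$ it is a \emph{Steiner system}. A \emph{signed design of index $\lambda$} is an integer weighting of the blocks in which the blocks through each point have total weight $\lambda$. Its existence expresses all the divisibility conditions that a design must satisfy.

In this paper we solve the existence problem for large $n$, for every $S$ and $Q$. Three features distinguish it from the problem over a field. The incidence matrix of points and blocks need not have full rank, however large $n$ is. The automorphisms of a block need not act transitively on its points. Finally, a point need not be a direct summand of a block, so the usual linear construction of dense packings is not available.

\subsection{The main results}

\begin{theorem}\label{main}
Fix $R$, $S$, $Q$ and an integer $\lambda\ge1$, and let $n$ be sufficiently large.
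\begin{enumerate}
\item A design of index $\lambda$ exists in $R^n$ if and only if a signed design of index $\lambda$ exists.
\item Both exist whenever $\lambda$ is divisible by a certain positive integer, which is prime to $p$ and depends only on $R$, $S$ and $Q$.
\end{enumerate}
\end{theorem}

Over a chain ring every finite module has the form $\bigoplus_j R/\m^{\sigma_j}$ for a partition $\sigma$, called its \emph{type}. Let $\sigma'$ denote the conjugate partition. A \emph{$\sigma$-flag} is a chain $F_1\supset F_2\supset\cdots$ of subspaces of $\F_q^n$ with $\dim F_i=\sigma'_i$. A flag $E$ \emph{dominates} $F$ if $E_i\supset F_i$ for all $i$.

\begin{theorem}\label{flags}
Let $R$ be a chain ring, let $S$ and $Q$ have types $\sigma$ and $\tau$, and fix $\lambda$. For large $n$, a design of index $\lambda$ exists in $R^n$ if and only if the $\tau$-flags can be given integer weights so that those dominating any given $\sigma$-flag have total weight $\lambda$.
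\end{theorem}

In several cases this criterion is governed by the conditions
\begin{equation}\label{div}
\qb{v-i}{t-i}\ \text{ divides }\ \lambda\qb{n-i}{t-i}\qquad(0\le i\le t).
\end{equation}

\begin{cor}\label{explicit}
Let $R$ be a chain ring, let $S$ have $t$ cyclic summands, and let $n$ be large.
\begin{enumerate}
\item If $S$ is free and exactly $v$ cyclic summands of $Q$ are free, then a design of index $\lambda$ exists if and only if \eqref{div} holds.
\item The same is true if $S$ is arbitrary and $Q=R^v$.
\item If $Q$ is the direct sum of $S$ and $v-t$ copies of the shortest cyclic summand of $S$, then \eqref{div} is sufficient.
\end{enumerate}
\end{cor}

There are also obstructions of a kind not seen over fields. For $\sigma=(2,1,1)$ and $\tau=(2,2,1)$ the condition is that $q+1$ divides $\lambda$, regardless of the large integer $n$; see Example \ref{plane}.

\subsection{History of the problem}
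The existence conjecture for designs on sets was proved by Keevash \cite{K}. Other proofs are due to Glock, K\"uhn, Lo and Osthus \cite{GKLO} and to Delcourt and Postle \cite{DP}. Over finite fields, Ray-Chaudhuri and Singhi \cite{RS} treated signed designs, and Fazeli, Lovett and Vardy \cite{FLV} found nontrivial designs of large index. Keevash, Sah and Sawhney \cite{KSS} then proved that \eqref{div} suffices for $S=\F_q^t$, $Q=\F_q^v$, fixed $\lambda$ and large $n$. Their theorem is the closest predecessor of ours.

Designs over chain rings were studied by Kiermaier and Landjev \cite{KL} in the language of projective Hjelmslev spaces. Most attention has gone to \emph{spreads}, the case $S=R$, $\lambda=1$. For free $Q$ their existence is settled. For non-free $Q$, Landjev and Georgieva \cite{LG} gave constructions for special types and examples in which the counting condition is not sufficient. By Corollary \ref{explicit}(1), for each $Q$ the condition $v\mid n$ is sufficient with at most finitely many exceptions. Landjev and Vandendriessche \cite{LV} showed that Kantor's theorem \cite{Ka} on the full rank of incidence matrices fails for non-free types. We know of no earlier existence theorem for general types.

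Our proof follows the plan of \cite{K,KSS}: set aside a randomly labelled algebraic template, cover most other points, express the remainder by a sparse signed family, and absorb that family. The use of colours in \S\ref{sec:integral} and of the local lemma in \S\ref{sec:absorb} also comes from there. Those papers rely on the fact that a multiple of a single point is an integral combination of blocks, which fails here (Example \ref{rank}). We use instead a decomposition indexed by the groups $\Aut(B)$, $B\subset Q$, related to the one of Bader and Onn \cite{BO}, and we round along short relations. Short relations play a comparable role in the work of Kuperberg, Lovett and Peled \cite{KLP}. Our exchange is a relative of the octahedra of Graver and Jurkat \cite{GJ}, and our template is built from the rank-metric codes of Delsarte \cite{D} and Gabidulin \cite{G}.

\subsection{Contents of the paper}
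Section \ref{sec:operations} sets up the operations used throughout. Section \ref{sec:lattice} treats real solutions of the covering equations, and section \ref{sec:integral} sparse integral solutions. The template is constructed in section \ref{sec:template} and used in section \ref{sec:absorb}. Theorem \ref{main}(1) is proved in section \ref{sec:existence}. Signed designs, and with them the remaining results, are treated in section \ref{sec:signed}.

\section{Operations on embeddings}\label{sec:operations}

\subsection{Notation}
Write $l(M)$ for the length of a module $M$, and put
\[
N=q^n,\qquad s=l(S),\qquad r=l(Q).
\]
Let $\cT=\{T_1,\dots,T_k\}$ be the set of points of $Q$. Throughout, $n$ is large. The letter $C$ and the implied constants denote quantities that depend only on $R,S,Q,\lambda$ and may change from line to line. The modules that we map into $V$ all have bounded length.

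Let $X_M=\Hom(M,V)$, and let $Y_M\subset X_M$ be the set of embeddings. Since $V$ is injective and its socle has dimension $n$, the functor $M\mapsto X_M$ is exact and $|X_M|=N^{l(M)}$. Every submodule of $V$ lies in a free direct summand with the same socle, its injective hull. It follows that $\Aut(V)$ acts transitively on $Y_M$.

For $B\subset M$ and $\phi\in X_B$, a \emph{uniform extension} of $\phi$ is a uniformly random $f\in X_M$ with $f|_B=\phi$. Its $n$ coordinates are independent. Its restriction to $B'\subset M$ is a uniform extension of $\phi|_{B\cap B'}$. For $x\notin B$ the value $f(x)$ is uniform on a set of size at least $N$. Hence, if $\phi$ is injective, so is $f$ with probability $1-O(1/N)$.

If $k=1$, a design is obtained by choosing $\lambda$ blocks through each point. In the proof of Theorem \ref{main}(1) we therefore assume $k\ge2$, so that $r>s\ge1$.

For a homomorphism $f$ defined on $Q$ put
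\[
\partial[f]=\sum_{\kappa:S\hookrightarrow Q}[f\kappa],
\]
and extend linearly. We identify a point with the formal sum of all embeddings of $S$ onto it. For injective $f$, the vector $\partial[f]$ is then the sum of the points $f(T)$, $T\in\cT$, which we call the points of $f$. We also apply $\partial$ to sets of blocks or embeddings. Such a set is a \emph{packing} if no two members share a point.

Let $P$ be the free abelian group on the points of $V$, let $\one\in P$ be the sum of all points, and put
\[
\cL=\partial\,\Z[Y_Q],\qquad \cL_\RR=\partial\,\RR[Y_Q].
\]
A signed design of index $\lambda$ exists exactly when $\lambda\one\in\cL$. By transitivity, $\one\in\cL_\RR$.

\subsection{Restriction, extension and load}
For an embedding $\iota:B\to M$, define $D_\iota:\RR[X_M]\to\RR[X_B]$ by $[f]\mapsto[f\iota]$. Define $U_\iota:\RR[X_B]\to\RR[X_M]$ by sending $[\phi]$ to the distribution of its uniform extension. We write $|\mu|$ for the coefficientwise absolute value, and $|\mu|_1$, $|\mu|_\infty$ for the usual norms. The \emph{load} of $\mu\in\RR[X_M]$ is
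\[
\|\mu\|=\max_{B\subset M,\ l(B)<s}\ \max_{\phi\in X_B}\ N^{l(B)-s}\sum_{f|_B=\phi}|\mu(f)|.
\]
This is a norm, invariant under translations of the group $X_M$. We use it for $M=S$ and $M=Q$, where the maximum is attained with $l(B)=s-1$. Clearly
\begin{equation}\label{pointmass}
\sum_{f|_B=\phi}|\mu(f)|\le N\|\mu\|\qquad\text{if }l(B)\ge s-1.
\end{equation}

\begin{lemma}\label{transfer}
Let $\iota:B_0\to M$ and $\iota':B_0\to M'$ be embeddings, and let $\mu'=U_{\iota'}D_\iota\mu$. Then $\|\mu'\|\le\|\mu\|$. If $l(B_0)<s$, then also $|\mu'|_\infty\le N^{s-l(M')}\|\mu\|$.
\end{lemma}

\begin{proof}
We may assume $\mu\ge0$, and we regard $B_0$ as a submodule of both $M$ and $M'$. For $B\subset M'$ and $\phi\in X_B$, the $\mu'$-mass of the maps extending $\phi$ is $N^{l(B\cap B_0)-l(B)}$ times the $\mu$-mass of the maps extending $\phi|_{B\cap B_0}$. Both assertions follow.
\end{proof}

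In particular $\|\partial\mu\|\le C\|\mu\|$.

\subsection{Random choices}
For the inequalities of Chernoff and McDiarmid and for the local lemma we refer to \cite{AS,M}.

\begin{lemma}\label{conc}
Let $\mu_i\ge0$ be independent random elements of $\RR[X_Q]$ with $|\mu_i|_1\le\gamma N$ and $\|\sum_i\EE\mu_i\|\le\gamma$. Then $\|\sum_i\mu_i\|\le Cn\gamma$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
There are $N^{O(1)}$ pairs $(B,\phi)$ with $l(B)=s-1$. For each of them, the relevant mass is a sum of independent variables in $[0,\gamma N]$ with total mean at most $\gamma N$. It exceeds $Cn\gamma N$ with probability at most $2^{-Cn}$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $\Omega_i$ be finitely many independent random sets of size at most $K$. If $\sum_i\Pr(x\in\Omega_i)\le1/(8K)$ for every $x$, then with positive probability the sets are pairwise disjoint.
\end{lemma}

\begin{proof}
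For each $i$ we have $\sum_{j\ne i}\Pr(\Omega_i\cap\Omega_j\ne\emptyset)\le1/8$. Thus each intersection event is independent of all the others, except for a family of total probability at most $1/4$. The local lemma applies.
\end{proof}

\subsection{The exchange}
Let $F$ be a finite module and let $\Theta=\sum_i\pm[\theta_i]$ be a signed sum of embeddings $\theta_i:Q\to F$, called its \emph{terms}. Let $\cA$ be the set of points in the support of $\partial\Theta$, and put
\[
F^+=F\oplus\bigoplus_{a\in\cA}F/a.
\]
For $A\subset\cA$ let $j_A:F\to F^+$ be the embedding whose first component is the identity and whose $a$-component is the quotient map if $a\in A$, and zero otherwise. Identify $F$ with $j_\emptyset(F)$, and set
\[
\Theta^+=\sum_{\emptyset\ne A\subset\cA}(-1)^{|A|-1}j_A\Theta.
\]

\begin{lemma}\label{cube}\leavevmode
\begin{enumerate}
\item For $A\ne\emptyset$ we have $j_A(F)\cap F=\bigcap_{a\in A}a$, and $j_A$ is the identity on this submodule.
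\item For points $z,z'$ of $F$, we have $j_A(z)=j_{A'}(z')$ if and only if $z=z'$ and $A\triangle A'\subset\{z\}$.
\item $\partial\Theta^+=\partial\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), projection to $F$ shows that equality means $z=z'$ and $j_A|_z=j_{A'}|_z$. The map $F\to F/a$ vanishes on $z$ exactly when $a=z$, which proves (2). By (2), $\sum_{A\subset\cA}(-1)^{|A|}j_A(z)=0$ for each $z\in\cA$, and this gives (3).
\end{proof}

\section{The lattice spanned by the blocks}\label{sec:lattice}

In general $\cL$ has infinite index in $P$.

\begin{example}\label{rank}
Let $R=\Z/p^2\Z$, $S=R\oplus R/pR$ and $Q=R^2$. A block with socle $E$ contains, for each line $e\subset E$, exactly one point $z$ with $pz=e$, and all its points have socle $E$. So in any element of $\cL$, the total weight of the points with socle $E$ and $pz=e$ is independent of $e\subset E$. No nonzero multiple of a point lies in $\cL$.
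\end{example}

\subsection{Relations and torsion}
Let $\mathrm{VI}(R)$ be the category of free $R$-modules of finite rank and split injections. Putman and Sam \cite[Theorem A]{PS} proved that, for a finite commutative ring $R$, every subfunctor of a finitely generated functor from $\mathrm{VI}(R)$ to abelian groups is finitely generated.

\begin{lemma}\label{noether}\leavevmode
\begin{enumerate}
\item The kernel of $\partial:\Z[Y_Q]\to P$ is generated by vectors of $\ell^1$-norm at most $C$.
\item There is an integer $\lambda_0\ge1$, independent of $n$, which annihilates the torsion subgroup of $P/\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\Z[Y_Q]$ and $P$ are functors of $V$. They are finitely generated, because every block or point lies in a free summand of rank at most $r$. Hence the kernel of $\partial$ and the torsion of its cokernel are finitely generated functors. Take for $C$ the largest norm, and for $\lambda_0$ the product of the orders, of the respective generators.
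\end{proof}

\subsection{Real solutions}
We first allow non-injective maps.

\begin{lemma}\label{inverse}
There is a linear map $\eta:\RR[X_S]\to\RR[X_Q]$ with $\partial\eta\partial=\partial$ and
\[
|\eta L|_\infty\le CN^{s-r}|L|_\infty,\qquad \|\eta L\|\le C\|L\|.
\]
\end{lemma}

\begin{proof}
For $B\subset M$, the operator $E_B=U_BD_B$ on $\RR[X_M]$ is averaging over the subgroup $X_{M/B}$. Hence $E_BE_{B'}=E_{B\cap B'}$. M\"obius inversion in the lattice of submodules gives orthogonal idempotents $\Pi_B$ with $E_B=\sum_{B'\subset B}\Pi_{B'}$. The image of $\Pi_B$ is $U_BW_B$, where $W_B\subset\RR[X_B]$ is the common kernel of the $D_{B'}$ with $B'\subsetneq B$. Therefore
\[
\RR[X_M]=\bigoplus_{B}W_B\otimes_{\Aut(B)}\RR[\Inj(B,M)],
\]
where $B$ now runs over isomorphism classes and $w\otimes\iota$ stands for $U_\iota w$.

Let $\iota:B\to Q$ and $\kappa:S\to Q$ be embeddings, and let $w\in W_B$. Then $D_\kappa U_\iota w$ equals $U_{\kappa^{-1}\iota}w$ if $\iota(B)\subset\kappa(S)$, and vanishes otherwise. So $\partial=\bigoplus_B1\otimes\partial_B$, where
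\[
\partial_B:\RR[\Inj(B,Q)]\to\RR[\Inj(B,S)]
\]
is $\Aut(B)$-equivariant and independent of $n$. Choose equivariant maps $\eta_B$ with $\partial_B\eta_B\partial_B=\partial_B$, and put $\eta=\bigoplus_B1\otimes\eta_B$.

Expanding the idempotents expresses $\eta$ as a linear combination, independent of $n$, of operators $U_{\iota'}D_\iota$. Each of these multiplies the supremum norm by at most $N^{s-r}$ and does not increase the load.
\end{proof}

\begin{prop}\label{real}
There is a constant $\delta>0$ for which the following hold.
\begin{enumerate}
\item Let $G$ be a set of points, and let $Z\subset Y_Q$ consist of embeddings all of whose points are in $G$. Suppose that for every $T\in\cT$ and every $\phi\in Y_T$ with image in $G$, a uniform extension of $\phi$ to $Q$ lies in $Z$ with probability at least $1-\delta$. Then every $L\in\cL_\RR$ supported on $G$ equals $\partial\Psi$ for some $\Psi\in\RR[Z]$ with $|\Psi|_\infty\le CN^{s-r}|L|_\infty$.
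\item Every $L\in\cL_\RR$ equals $\partial\Psi$ for some $\Psi\in\RR[Y_Q]$ with $\|\Psi\|\le C(\|L\|+|L|_\infty/N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put
\[
L'=L-\partial(1_Z\cdot\eta L)=\partial(1_{X_Q\smallsetminus Z}\cdot\eta L).
\]
The first expression shows that $L'$ lies in $\cL_\RR$ and is supported on $G$. The second gives $|L'|_\infty\le C\delta|L|_\infty\le\frac12|L|_\infty$. Repeat with $L'$ and sum the geometric series.

(2) Take for $G$ all points, and $Z=Y_Q$. Then $|L'|_\infty\le C|L|_\infty/N$. Add $1_Z\cdot\eta L$ to the solution for $L'$ given by (1), and use $\|\mu\|\le N^{r-s}|\mu|_\infty$.
\end{proof}

\section{Integral solutions of small load}\label{sec:integral}

We shall use the theorem of Beck and Fiala \cite{BF} in the following form. If $x_j$ are real vectors with $|x_j|_1\le K$ and $y_j$ are real numbers, then there are integers $y_j'$ with $|\sum_j(y_j-y'_j)x_j|_\infty\le2K$.

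\begin{prop}\label{integral}
For every $0<\varepsilon<1$ there is $0<\varepsilon'<1$ such that, for large $n$, every $L\in\cL$ with $|L|_\infty\le\lambda$ and $\|L\|\le N^{-\varepsilon}$ equals $\partial\Phi$ for some $\Phi\in\Z[Y_Q]$ with $\|\Phi\|\le N^{-\varepsilon'}$.
\end{prop}

\begin{proof}
By Proposition \ref{real}(2), $L=\partial\Psi$ with $\Psi\in\RR[Y_Q]$ and $\|\Psi\|\le CN^{-\varepsilon}$. We move $\Psi$ onto a set of small load, by substitutions with few terms, and then round it.

\medskip
\textbf{Step 1: colours.}
Put $m=(k+1)2^{k^2}$, and let $0<\alpha\le1/(2km)$ be a constant to be chosen at the end. The constants $C$ below do not depend on $\alpha$. Fix $km$ disjoint sets $J_i$ of $\lfloor\alpha n\rfloor$ coordinates each, and put $H=q^{\lfloor\alpha n\rfloor}$.

Choose $\cK\subset\Hom(Q,R^{\lfloor\alpha n\rfloor})$ such that every homomorphism to $R^{\lfloor\alpha n\rfloor}$ from a submodule of $Q$ of length $s-1$ has between $1$ and $n^2$ extensions in $\cK$. By Chernoff's inequality, a random set of density $n^{3/2}H^{s-1-r}$ will do. For $B\subset Q$, say that $\phi\in X_B$ \emph{has colour $i$} if its $J_i$-component extends to a member of $\cK$. If $l(B)<s$, then $\phi$ has every colour.

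Consider modules $F\subset F'$, a map $\phi\in X_F$, and embeddings $\theta_j:B_j\to F'$ with $B_j\subset Q$. Suppose that the restriction of $\phi\theta_j$ to $\theta_j^{-1}(F)$ has colour $i_j$, where the $i_j$ are distinct. Then a uniform extension $\phi'$ of $\phi$ satisfies
\begin{equation}\label{colour}
\Pr(\phi'\theta_j\text{ has colour }i_j\text{ for all }j)\ge H^{-C}.
\end{equation}
Indeed, on $J_{i_j}$ the map $\phi$ and a suitable member of $\cK$ glue to a map on $F+\theta_j(B_j)$, which extends to $F'$, and different sets $J_i$ are independent.

This event leaves at least $n/2$ coordinates unconditioned. So even given the event, with probability $1-O(N^{-1/2})$ the map $\phi'$ vanishes at no element outside $F$.

\medskip
\textbf{Step 2: passing to coloured embeddings.}
For each point $z$ fix an isomorphism $T_1\to z$. Extend it to a random embedding $g_z$ of $Q$, uniformly subject to the condition that for $2\le j\le k$ the restriction $g_z|_{T_j}$ has all the colours $(j-1)m+1,\dots,jm$. Since $l(T_1\cap T_j)<s$, Step 1 shows that the distribution of $g_z$ is at most $H^C$ times that of a uniform extension. Make these choices independently, and let $g$ be the linear map $z\mapsto[g_z]$. By \eqref{pointmass} and Lemmas \ref{transfer} and \ref{conc}, we can fix an outcome with
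\begin{equation}\label{covers}
\|gL\|\le\big\|g\,\partial|\Psi|\big\|\le H^CN^{-\varepsilon}.
\end{equation}

Let $f\in Y_Q$. Form a module $F$ by gluing to $Q$, for every $T\in\cT$, a new copy of $Q$ along the isomorphism $g_{f(T)}^{-1}f:T\to T_1$. The maps $f$ and $g_{f(T)}$ define a homomorphism $\phi:F\to V$, not necessarily injective. Let $\Theta$ be the inclusion of the original $Q$ minus the inclusions of the $k$ copies. The support of $\partial\Theta$ consists of the points $T_2,\dots,T_k$ of the copies, and each of them belongs to only one term.

The sum $\Theta^+$ has at most $m$ terms $\theta$. By Lemma \ref{cube}(1), either $\theta^{-1}(F)$ has length less than $s$, or it is some $T_j$ with $j\ge2$ on which $\phi\theta$ agrees with some $g_z$. In both cases the restriction of $\phi\theta$ to $\theta^{-1}(F)$ is injective and has at least $m$ colours. Choose one such colour for each term, all distinct.

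Let $\phi'$ be a uniform extension of $\phi$ to $F^+$, conditioned on each $\phi'\theta$ being injective and having its chosen colour. Put $\rho[f]=\phi'\Theta^+$. This is a random signed sum of at most $m$ coloured embeddings, and every outcome satisfies
\begin{equation}\label{rho}
\partial\rho[f]=\partial[f]-\partial g\partial[f].
\end{equation}
The distribution of each term is at most $H^C$ times that of a uniform extension of a restriction of $f$ or of some $g_{f(T)}$. By Lemma \ref{transfer} and \eqref{covers},
\[
\mu=\sum_f|\Psi(f)|\,\EE\big|\rho[f]\big|\qquad\text{satisfies}\qquad\|\mu\|\le H^CN^{-\varepsilon}.
\]

\medskip
\textbf{Step 3: passing to a set of small load.}
We construct a set $\cG\subset Y_Q$, and for each coloured embedding $f$ a vector $\nu[f]\in\Z[\cG]$, such that $\partial\nu[f]=\partial[f]$ and
\begin{equation}\label{nu}
\big|\nu[f]\big|_1\le n^C,\qquad \|1_{\cG}\|\le n^C/H,\qquad \Big\|\sum_f\mu(f)\big|\nu[f]\big|\Big\|\le n^C\|\mu\|.
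\end{equation}
Assign to each coloured embedding a colour $i$ that it has, and a set $I$ of $r$ coordinates on which it is injective. There are $n^{O(1)}$ pairs $(i,I)$, so we may treat each separately.

Fix a pair, and call the coordinates outside $J_i\cup I$ \emph{free}. Let $Z$ be the set of maps of colour $i$ whose $I$-component is injective. Membership of $Z$ does not depend on the free coordinates. Call two members of $Z$ \emph{$j$-equivalent} if they agree on $T_j$ and on all non-free coordinates. For $j=1,\dots,k$ we shall choose a representative $\rep_j(f)$ of each class.

A \emph{$j$-box} based at $f\in Z$ is a sum
\[
\square(f;e_1,\dots,e_j)=\sum_{A\subset\{1,\dots,j\}}(-1)^{|A|}\Big[f+\sum_{a\in A}e_a\Big],
\]
where $e_a\in X_Q$ vanishes on $T_a$ and is supported on at most one coordinate, which is free. Every $k$-box is killed by $\partial$. Let $f^t$ take its first $t$ coordinates from $\rep_j(f)$ and the others from $f$. Writing $e=(e_1,\dots,e_{j-1})$, we have the telescoping identity
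\[
\square(f;e)=\square(\rep_j(f);e)+\sum_{t=1}^n\square(f^{t-1};e,f^t-f^{t-1}).
\]
Start with the $0$-box $[f]$ and apply this for $j=1,\dots,k$, each time keeping the first term and expanding the others further. Discard the final $k$-boxes, and let $\nu[f]$ be the sum of the boxes kept. Let $\cG$ consist of the maps obtained from a representative by changing at most $k$ free coordinates. Then $\nu[f]\in\Z[\cG]$ and $\partial\nu[f]=\partial[f]$, and the first bound in \eqref{nu} holds.

We choose the representatives for $j=1,\dots,k$ in turn, uniformly and independently in each class. Let $N_0\le N/H$ be $q$ raised to the number of free coordinates. Each class has $N_0^{r-s}$ elements. At most $Cn^2N_0^{r-s+1}$ members of $Z$ have a given restriction to a submodule of length $s-1$. So the expected indicator function of the representatives has load at most $Cn^2/H$. By Lemma \ref{conc}, its actual load is at most $n^4/H$ with probability $1-o(1)$.

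Next, let $\mu_1$ be the part of $\mu$ assigned to $(i,I)$, and at stage $j$ put
\[
\mu_{j+1}=\sum_f\mu_j(f)\sum_{t=0}^n[f^t].
\]
For fixed $t$, the difference $f^t-f$ is uniform on a subgroup of $X_Q$ that does not depend on $f$. Translation invariance gives $\|\EE\mu_{j+1}\|\le(n+1)\|\mu_j\|$. Different classes contribute independently, and each class has $\mu_j$-mass at most $N\|\mu_j\|$ by \eqref{pointmass}. So $\|\mu_{j+1}\|\le n^3\|\mu_j\|$ with probability $1-o(1)$.

At each stage fix an outcome with both properties. The set $\cG$ is a union of $n^{O(1)}$ translates of the sets of representatives. Likewise $\sum_f\mu_1(f)|\nu[f]|$ is dominated by a sum of $n^{O(1)}$ translates of $\mu_2,\dots,\mu_{k+1}$. This proves \eqref{nu}.

\medskip
\textbf{Step 4: rounding.}
Choose any $\Phi_0\in\Z[Y_Q]$ with $\partial\Phi_0=L$. Fix one outcome $\rho_0[f]$ of $\rho[f]$ for every $f$, and put
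\[
\Phi_1=\nu\rho_0\Phi_0\in\Z[\cG],\qquad \Psi_1=\nu(\EE\rho)\Psi\in\RR[\cG].
\]
By \eqref{rho}, $\partial\Phi_1=L-\partial gL$. By \eqref{nu}, $\|\Psi_1\|\le H^CN^{-\varepsilon}$.

The difference $\Psi_1-\Phi_1=\nu(\EE\rho-\rho_0)\Psi+\nu\rho_0(\Psi-\Phi_0)$ is a real linear combination of vectors of two kinds:
\begin{itemize}
\item the vectors $\nu(\rho[f]-\rho_0[f])$, for the various outcomes $\rho[f]$;
\item the vectors $\nu\rho_0x$, with $x$ one of the generators in Lemma \ref{noether}(1).
\end{itemize}
All of them lie in $\Z[\cG]$, are killed by $\partial$, and have $\ell^1$-norm at most $n^C$. Rounding their coefficients by the Beck--Fiala theorem gives $\Phi_2\in\Z[\cG]$ with $\partial\Phi_2=\partial\Phi_1$ and $|\Phi_2-\Psi_1|_\infty\le n^C$. Thus $\Phi=gL+\Phi_2$ satisfies $\partial\Phi=L$ and
\[
\|\Phi\|\le H^CN^{-\varepsilon}+n^C/H.
\]
Taking $\alpha$ sufficiently small completes the proof.
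\end{proof}

\section{Construction of the template}\label{sec:template}

\subsection{A common transversal}

\begin{lemma}\label{transversal}
For every $u\ge r$ there is a set $\cC_u\subset\Hom(Q,R^u)$ such that restriction $\cC_u\to\Hom(T,R^u)$ is bijective for every $T\in\cT$.
\end{lemma}

\begin{proof}
Let $M^{(i)}$ denote the submodule of $M$ annihilated by $\m^i$. Since $T^{(i)}=T\cap Q^{(i)}$, the quotient $T^{(i)}/T^{(i-1)}$ is a subspace of $Q^{(i)}/Q^{(i-1)}$. Its dimension $t_i$ is the same for all $T\in\cT$.

We construct a set of maps on $Q^{(i)}$ that restricts bijectively to every $T^{(i)}$, by induction on $i$. The extensions to $Q^{(i)}$ of a map on $Q^{(i-1)}$ form a coset of $\Hom(Q^{(i)}/Q^{(i-1)},\soc R^u)$. Identify $\soc R^u$ with $\F_{q^u}$, and $Q^{(i)}/Q^{(i-1)}$ with a subspace of it. Consider the maps
\[
x\mapsto\sum_{0\le j<t_i}c_jx^{q^j}\qquad(c_j\in\F_{q^u}).
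\]
A nonzero polynomial of this form has fewer than $q^{t_i}$ roots. So these maps restrict bijectively to the linear maps on any subspace of dimension $t_i$. For each map already chosen on $Q^{(i-1)}$, take one extension and add all of these maps to it. The resulting set has the required property.
\end{proof}

\subsection{Switches}
Put $d=4k^5r$. A \emph{tag} is a triple $\omega=(h,I,a)$, where $h\in\{1,2\}$ is called its \emph{round}, $I$ is a set of $d$ coordinates, and $a:Q\to R^I$ is an embedding. There are $O(n^d)$ tags.

For each tag, divide the coordinates outside $I$ into groups of sizes between $r$ and $2r$. Let $\cC_\omega\subset Y_Q$ be the product of $\{a\}$ and the sets $\cC_u$ for these groups. For $c\in\cC_\omega$, the point $c(T)$ determines both $T$ and $c|_T$, as one sees by projecting to $R^I$. Hence $\cC_\omega$ is a packing.

Let $f\in X_Q$ have $I$-component $a$. It can be written uniquely as $c_0+b$, where $c_0\in\cC_\omega$ and $b$ vanishes on $T_1$ and has zero $I$-component. For $T\in\cT$, define a permutation $\beta_T$ of $\cC_\omega$ by
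\[
(\beta_T(c)+b)|_T=c|_T.
\]
The \emph{switch} $\Gamma_\omega(f)$ is the orbit of $c_0$ under the group generated by the $\beta_T$.

\begin{lemma}\label{switch}\leavevmode
\begin{enumerate}
\item $\Gamma_\omega(f)+b$ is a packing which contains $f$ and covers the same points as $\Gamma_\omega(f)$.
\item $|\Gamma_\omega(f)|\le C$.
\item Each $c\in\cC_\omega$ lies in $\Gamma_\omega(f)$ for at most $CN^{r-s}$ maps $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the orbit is invariant under each $\beta_T$. The permutations $\beta_T$ act separately on each group of coordinates, through one of boundedly many $k$-tuples of permutations of a set of bounded size. The group they generate therefore embeds in a fixed finite product of symmetric groups. This proves (2). Part (3) follows, since there are at most $N^{r-s}$ choices of $b$.
\end{proof}

\subsection{The random labelling}
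Give each point, independently, at most one label $(\omega,T)$, where $\omega$ is a tag and $T\in\cT$. Each label is used with probability $n^{-d-2}$. Let $\cM_\omega$ consist of those $c\in\cC_\omega$ for which $c(T)$ has label $(\omega,T)$ for every $T$. The \emph{template} $\cM$ is the union of the disjoint sets $\cM_\omega$. It is a packing.

A family of embeddings $f_i$ is \emph{removable in round $h$} if there are tags $\omega_i$ of round $h$ such that the switches $\Gamma_{\omega_i}(f_i)$ are defined, are contained in $\cM_{\omega_i}$, and are pairwise disjoint.

\begin{prop}\label{template}
The labels can be chosen so that the following hold.
\begin{enumerate}
\item $\|\partial\cM\|\le1/n$.
\item Let $F\subset F'$ with $l(F')\le d$. Let $\theta_i:Q\to F'$ form a packing, with $l(\theta_i(Q)\cap F)<s$ for all $i$. For every $\phi_0\in Y_F$ and $h\in\{1,2\}$, a uniform extension $\phi$ of $\phi_0$ to $F'$ has probability at least $n^{-C}$ of being injective and making the family $(\phi\theta_i)$ removable in round $h$.
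\end{enumerate}
\end{prop}

\begin{proof}
A point is labelled with probability $O(n^{-2})$, so (1) holds with probability $1-o(1)$ by Chernoff's inequality.

Fix the data in (2). For each injective $\phi$ choose a set $I$ of $d$ coordinates such that the component $\phi_I$ is injective, and put $\omega_i=(h,I,\phi_I\theta_i)$. Projection to $R^I$ shows that the switches $\Gamma_{\omega_i}(\phi\theta_i)$ cover disjoint sets of points. So requiring $\Gamma_{\omega_i}(\phi\theta_i)\subset\cM_{\omega_i}$ for all $i$ prescribes one label for each of boundedly many points. Let $Y$ be the proportion of all extensions $\phi$ that are injective and meet this requirement. Then $\EE Y\ge n^{-C}$.

For a point $z$, let $c_z$ be the proportion of extensions whose switches cover $z$. Changing the label of $z$ changes $Y$ by at most $c_z$, and $\sum_zc_z\le C$. For each tag $\omega$, at most one member of $\cC_\omega$ covers $z$. By Lemma \ref{switch}(3), only $O(n^dN^{r-s})$ values of $\phi\theta_i$ are relevant to $z$. Each has probability at most $N^{s-1-r}$. Hence $c_z\le Cn^d/N$.

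McDiarmid's inequality now gives $\Pr(Y<\frac12\EE Y)\le\exp(-N/n^C)$. Up to isomorphism there are only $N^{O(1)}$ choices of the data, so (2) also holds with probability $1-o(1)$.
\end{proof}

From now on we fix such a labelling. A block is \emph{outer} if at least one of its points is not covered by $\cM$.

\section{The absorption scheme}\label{sec:absorb}

\begin{prop}\label{absorb}
Fix $0<\varepsilon<1$ and let $n$ be large. Let $\Phi\in\Z[Y_Q]$ satisfy $\|\Phi\|\le N^{-\varepsilon}$ and $\partial\Phi\ge0$. Let $\cD$ be a set of outer blocks covering each point at most $\lambda$ times. Then there is a set $\cE$ of blocks, disjoint from $\cD$, with
\[
\partial\cE=\partial\cM+\partial\Phi.
\]
\end{prop}

\begin{proof}
Put $\gamma=N^{-\varepsilon}$. Write $\Phi$ as a sum of positive and negative terms, with repetition but without cancellation. Since $\partial\Phi\ge0$, we can match every occurrence of a point in a negative term with a separate occurrence of the same point in a positive term. Fix such a matching. Two rounds of exchanges will make all negative terms removable. The modules used have length at most $d$.

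\medskip
\textbf{Step 1: the negative terms.}
Apply the exchange to $-[\mathrm{id}_Q]$, obtaining embeddings $j_A:Q\to Q^+$ for $A\subset\cT$. For each ordered pair $T\ne T'$, glue to $Q^+$ a new copy of $Q$ along the point $j_{\{T\}}(T')$. Let $F_1$ be the resulting module and $\kappa_{TT'}:Q\to F_1$ the inclusion of that copy. Set
\[
u_T=-[j_{\{T\}}]+\sum_{T'\ne T}[\kappa_{TT'}].
\]
Let $\mathcal P$ consist of the $j_A$ with $|A|\ge2$ even. Let $\mathcal N$ consist of the $j_A$ with $|A|\ge3$ odd and of all the $\kappa_{TT'}$. By Lemma \ref{cube},
\begin{equation}\label{first}
-\partial[\mathrm{id}_Q]=\sum_T\partial u_T+\partial\mathcal P-\partial\mathcal N.
\end{equation}
The same lemma shows that $\mathcal P$ and $\mathcal N$ are packings, that every point covered by $\mathcal P$ is covered by $\mathcal N$, and that the image of each member of $\mathcal N$ meets $Q$ in length less than $s$.

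For every negative term $f$, independently, choose a uniform extension $\phi_f:F_1\to V$, conditioned on two requirements:
\begin{itemize}
\item $\phi_f$ is injective and $\phi_f\mathcal N$ is removable in round $1$;
\item no point of any $\phi_f\kappa_{TT'}$ is a point of a positive term matched to $f$.
\end{itemize}
The second requirement fails with probability $O(1/N)$. By Proposition \ref{template}, the conditioning therefore increases probabilities by a factor of at most $n^C$.

Let $\Omega_f$ contain the members of the switches witnessing removability. For each term $\theta$ of each $u_T$ and each $B\subset Q$ of length $s-1$, add to $\Omega_f$ a symbol $(\theta,B,\phi_f\theta|_B,t)$. Here $t$ is chosen independently and uniformly from $\{1,\dots,\lceil\gamma^{1/2}N\rceil\}$.

By Lemmas \ref{transfer} and \ref{switch}(3), the expected number of sets $\Omega_f$ containing a given member of $\cM$ is at most $n^C\cdot N^{r-s}\cdot\gamma N^{s-r}=n^C\gamma$. For a given symbol it is at most $n^C\gamma^{1/2}$. By Lemma \ref{disjoint} we can fix an outcome with the $\Omega_f$ disjoint.

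All the embeddings in the families $\phi_f\mathcal N$ are then simultaneously removable in round $1$. In particular, they form a packing. Since the symbols are distinct, the terms of all the $\phi_fu_T$, counted without signs, have load $O(\gamma^{1/2})$.

\medskip
\textbf{Step 2: the positive terms.}
For each positive term $f'$ of $\Phi$, put
\[
\Theta=[f']+\sum\phi_fu_T,
\]
summed over the occurrences $(f,T)$ matched to $f'$. Let $F\subset V$ be the sum of the images of the terms of $\Theta$.

The points of $\phi_fj_{\{T\}}$ are $f(T)$, shared with $f'$, and one point of each $\phi_f\kappa_{TT'}$. By Step 1, the positive terms of $\Theta$ form a packing. It follows that every point of a term of $\Theta$ lies either in exactly one term, which is positive, or in exactly two terms, of opposite signs. The support $\cA$ of $\partial\Theta$ consists of the points of the first kind. Lemma \ref{cube} now gives three facts about $\Theta^+$.

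\begin{enumerate}
\item[(a)] Terms of the same sign share no point. Indeed, two terms sharing $j_A(z)$ come either from two terms of $\Theta$ of opposite signs and the same $A$, or from one term of $\Theta$ and two sets differing in $z$.
\item[(b)] Each negative term meets $F$ in length less than $s$. This is clear for $|A|\ge2$. For $|A|=1$ it holds because negative terms of $\Theta$ have no point in $\cA$.
\item[(c)] A positive term either meets $F$ in length less than $s$, or meets it in exactly one point. Its points outside $F$ are points of negative terms, since $\partial\Theta^+=\partial\Theta$. There is at least one such point, as $k\ge2$.
\end{enumerate}

For every $f'$, independently, choose a uniform extension $\phi:F^+\to V$ of the inclusion of $F$. Condition on $\phi$ being injective, on the negative terms of $\phi\Theta^+$ being removable in round $2$, and on no positive term having its image in $\cD$.

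By (a), (b) and Proposition \ref{template}, the first two conditions have probability at least $n^{-C}$. When they hold, a positive term with no point in $F$ is not outer, by (c). A positive term with a point in $F$ has its image in $\cD$ with probability $O(1/N)$. So the conditioning again costs at most $n^C$.

Let $\Omega_{f'}$ consist of the members of the witnessing switches and, as elements of a separate kind, the images of the positive terms. Before conditioning, each term of $\phi\Theta^+$ is a uniform extension of a restriction of a term of $\Theta$. The terms of all the $\Theta$ have load $O(\gamma^{1/2})$. By Lemmas \ref{transfer} and \ref{switch}(3), together with \eqref{pointmass} for terms having a point in $F$, every element lies in an expected number of at most $n^C\gamma^{1/2}$ sets $\Omega_{f'}$. Fix an outcome in which these sets are disjoint.

\medskip
\textbf{Step 3: switching.}
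By \eqref{first} and Lemma \ref{cube}(3), we have obtained
\[
\partial\Phi=\partial\cE^+-\partial\cE^-.
\]
Here $\cE^+$ consists of the families $\phi_f\mathcal P$ and the positive terms from Step 2, and $\cE^-$ consists of the families $\phi_f\mathcal N$ and the negative terms from Step 2.

The switches of the members of $\cE^-$ are pairwise disjoint subsets of $\cM$, since the two rounds use different tags. Replace each by the packing in Lemma \ref{switch}(1). This gives a packing $\cM'\supset\cE^-$ with $\partial\cM'=\partial\cM$. Let $\cE$ consist of the images of the members of $\cM'\smallsetminus\cE^-$ and of $\cE^+$. Then $\partial\cE=\partial\cM+\partial\Phi$, provided no block is repeated.

Every member of $\cE^+$ has a point covered by $\cE^-$, so its image differs from those of $\cM'\smallsetminus\cE^-$. The members of $\cE^+$ from Step 1 form a packing, and all their points carry labels of round $1$. Those from Step 2 have distinct images, each containing a point with a label of round $2$. So no block is repeated. Finally, the blocks from Step 2 avoid $\cD$ by construction, and the others are not outer.
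\end{proof}

\section{Existence of designs}\label{sec:existence}

It remains to cover most points. We use the following case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

\begin{theorem}\label{matching}
Let $k\ge2$, let $c=1/(100k^2)$ and let $\Delta$ be large. Consider a $k$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and $|E|\le\exp(\Delta^{c^2})$. Let at most $\exp(\Delta^{c^2})$ functions $w:E\to\RR_{\ge0}$ be given, each with $w(E)\ge\Delta^{3/2}\max_ew(e)$. Then there is a matching $E'$ with $w(E')=(1\pm\Delta^{-c})w(E)/\Delta$ for all of them.
\end{theorem}

\begin{lemma}\label{approx}
There is a constant $\varepsilon>0$ with the following property. Let $G$ be either the set of all points or the set of points not covered by $\cM$. Let $\cD$ be a set of blocks covering each point at most $\lambda$ times. Then there is a packing $\cD'$ of outer blocks, disjoint from $\cD$, with $\partial\cD'\le1_G$ and $\|1_G-\partial\cD'\|\le N^{-\varepsilon}$.
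\end{lemma}

\begin{proof}
Let $Z$ be the set of embeddings whose image is outer, is not in $\cD$, and has all its points in $G$. Consider a uniform extension to $Q$ of an embedding of $T\in\cT$ onto a point of $G$. It is non-injective, or has image in $\cD$, with probability $O(1/N)$. By Proposition \ref{template}(1), one of its other points is covered by $\cM$ with probability $O(1/n)$. So it lies in $Z$ with probability $1-O(1/n)$.

Let $\psi_0$ be the constant with $\partial(\psi_01_{Y_Q})=\one$. It is of order $N^{s-r}$. The vector $1_G-\partial(\psi_01_Z)$ lies in $\cL_\RR$, is supported on $G$, and has supremum norm $O(1/n)$. Correcting $\psi_01_Z$ by Proposition \ref{real}(1) gives $\psi\in\RR[Z]$ with
\[
0\le\psi\le2\psi_0,\qquad\partial\psi=1_G.
\]
Two distinct points span a submodule of length greater than $s$. So the embeddings containing both have total weight $O(1/N)$.

For a set $e$ of $k$ points, let $\psi(e)$ be the total weight of the embeddings whose set of points is $e$. Form a hypergraph on $G$ by including each $e$ independently with probability $N^{1/2}\psi(e)$. With high probability all degrees are $N^{1/2}\pm N^{1/3}$ and all codegrees are at most $n^2$.

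Apply Theorem \ref{matching} with $\Delta=N^{1/2}+N^{1/3}$. Use one weight function for each submodule $B\subset V$ of length $s-1$ lying in at least $N^{1/2}$ points of $G$, namely the number of points of $e$ that contain $B$. The resulting matching covers all but a proportion $O(N^{-c/2})$ of the points of $G$ through each such $B$. Every submodule of length $s-1$ lies in $O(N)$ points, so the uncovered points have load $O(N^{-c/2})$. For each edge of the matching, take the image of a member of $Z$ with that set of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
A design is a signed design. Conversely, suppose $\lambda\one\in\cL$. Apply Lemma \ref{approx} once to the points not covered by $\cM$, and then $\lambda-1$ times to all points, each time avoiding the blocks already chosen. Let $\cD$ be the union of the resulting packings. Then
\[
L=\lambda\one-\partial\cM-\partial\cD
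\]
lies in $\cL$, has coefficients between $0$ and $\lambda$, and has load at most $\lambda N^{-\varepsilon}$. By Proposition \ref{integral}, $L=\partial\Phi$ for an integral $\Phi$ of load at most $N^{-\varepsilon'}$. Proposition \ref{absorb} gives a set $\cE$, disjoint from $\cD$, with $\partial\cE=\partial\cM+L$. Thus $\cD\cup\cE$ is a design of index $\lambda$.
\end{proof}

\section{Signed designs}\label{sec:signed}

In this section $k=1$ is allowed. The indices of signed designs are the multiples of the order of $\one$ in $P/\cL$. This order is finite, and by Lemma \ref{noether} it divides $\lambda_0$. The next proposition therefore proves Theorem \ref{main}(2).

\begin{prop}\label{ppart}
For large $n$, the order of $\one$ in $P/\cL$ is prime to $p$.
\end{prop}

\begin{proof}
Let $p^e$ be the $p$-part of $\lambda_0$, and put $t=\dim\soc S$ and $v=\dim\soc Q$. For a $v$-dimensional subspace $E\subset\soc V$, let $\one_E$ be the sum of the points whose socle lies in $E$. We claim that
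\begin{equation}\label{claim}
\one_E\in\cL+p^eP.
\end{equation}

Write $V=W\oplus V'$, with $W$ free and $\soc W=E$. The points in $\one_E$ are exactly the graphs $z_h$ of the maps $h:z\to V'$ vanishing on $z\cap E$, where $z$ runs over the points of $W$. Group them according to $A=z+E$. Then $\one_E$ is a sum of vectors
\[
\Sigma_A=\sum_{z+E=A}\ \sum_{h\in\Lambda}z_h,\qquad \Lambda=\Hom(A/E,V').
\]

Fix $A$. Some block in $W$ contains a point $z$ with $z+E=A$. This block has socle $E$, so it contains $A$. Identify it with $Q$. Let $A_1,\dots,A_j$ be the modules $T+E$, $T\in\cT$, other than $A$. They have the same length as $A$, so $A\cap A_i\ne A$.

Choose independent free summands $V_1,\dots,V_j$ of $V'$ of rank $e$, and put $\Lambda_i=\Hom(A/(A\cap A_i),V_i)$. These subgroups of $\Lambda$ are independent, and $p^e$ divides each $|\Lambda_i|$. Lift each element of $\Lambda_i$ to a map $Q/A_i\to V_i$. In the group ring of $\Hom(Q/E,V')$, let $\xi_i$ be the sum of these lifts minus $|\Lambda_i|[0]$. Let $\xi_0$ be the sum of lifts of coset representatives for $\bigoplus_i\Lambda_i$ in $\Lambda$.

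The product $\xi_0\xi_1\cdots\xi_j$ restricts to zero on each $A_i$. On $A$ it restricts to $\sum_{h\in\Lambda}[h]$ modulo $p^e$. Replace each map in this product by its graph, which is a block. Applying $\partial$ then gives $\Sigma_A$ modulo $p^e$. This proves \eqref{claim}.

Summing over $E$ gives $\qb{n-t}{v-t}\one=p^ey$ in $P/\cL$ for some $y$. Since $\one$ is torsion, so is $y$, and hence $p^ey$ has order prime to $p$. The Gaussian coefficient is prime to $p$ as well, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
Attach to a submodule $M\subset V$ the flag $(\m^{i-1}M\cap\soc V)_{i\ge1}$ in $\soc V\cong\F_q^n$. Points give $\sigma$-flags, blocks give $\tau$-flags, and all such flags occur. Let $K$ be the group of automorphisms of $V$ acting trivially on $\soc V$. It is the congruence subgroup modulo $\m$, hence a $p$-group.

Two points with the same flag are isomorphic by a map that is the identity on the socle. To see this, take a basis of the socle adapted to the flag, and in each point divide its vectors by the appropriate powers of a generator of $\m$. Such an isomorphism extends to the injective hulls and then, by the identity on a common complement, to an element of $K$. So the points with a given flag form a single $K$-orbit. These orbits all have the same size, a power of $p$.

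Next, consider a block with flag $E$, and a $\sigma$-flag $F$. Fix an isomorphism $\soc S\to F_1$ carrying the flag of $S$ to $F$. It extends to an embedding of $S$ in the block exactly when $E$ dominates $F$. The points of the block with flag $F$ are the images of these extensions. When there are any, their number is
\[
|\Hom(S/\soc S,Q)|\big/|\Hom(S/\soc S,S)|,
\]
a power of $p$ independent of $E$ and $F$.

Replacing points and blocks by their flags therefore turns a signed design into a solution of the flag equations over $\Z[1/p]$, after rescaling by a power of $p$. Conversely, given a solution of the flag equations, choose a block for each flag and average over $K$. This shows that $\lambda\one\in\cL\otimes\Z[1/p]$. By Proposition \ref{ppart}, it follows that $\lambda\one\in\cL$.

Finally, the number of $\tau$-flags dominating a given $\sigma$-flag is
\[
\qb{n-\sigma'_1}{\tau'_1-\sigma'_1}\prod_{i\ge2}\qb{\tau'_{i-1}-\sigma'_i}{\tau'_i-\sigma'_i},
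\]
which is prime to $p$. So the constant weighting has index prime to $p$, and the flag equations are solvable over $\Z[1/p]$ exactly when they are solvable over $\Z$. Now apply Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
For large $n$, condition \eqref{div} is equivalent to the existence of an integer weighting of the $v$-subspaces of $\F_q^n$ with total weight $\lambda$ above every $t$-subspace \cite{RS,KSS}.

In (1), a $\sigma$-flag is a single $t$-subspace, and domination involves only the smallest nonzero member of the $\tau$-flag. In (2), a $\tau$-flag is a single $v$-subspace, and domination involves only $F_1$. In both cases the flag equations reduce to those for subspaces.

In (3), every $v$-subspace containing $F_1$ is the first member of exactly one $\tau$-flag dominating $F$. So we may give each $\tau$-flag the weight of its first member.
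\end{proof}

\begin{example}\label{plane}
Let $\sigma=(2,1,1)$ and $\tau=(2,2,1)$. Then $E$ dominates $F$ when $E_1=F_1$ and the line $F_2$ lies in the plane $E_2$. For each three-dimensional $E_1$, the flag equations are given by the incidence matrix of the projective plane over $\F_q$. This matrix is invertible, so the only solution is the constant weight $\lambda/(q+1)$. Thus, for large $n$, a design of index $\lambda$ exists if and only if $q+1$ divides $\lambda$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS}
{\sc N.~Alon and J.~H. Spencer}, {\em The probabilistic method}, fourth ed., Wiley, 2016.

\bibitem{BO}
{\sc U.~Bader and U.~Onn}, {\em Geometric representations of $\mathrm{GL}(n,R)$, cellular Hecke algebras and the embedding problem}, J. Pure Appl. Algebra, 208 (2007), pp.~905--922.

\bibitem{BF}
{\sc J.~Beck and T.~Fiala}, {\em ``Integer-making'' theorems}, Discrete Appl. Math., 3 (1981), pp.~1--8.

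\bibitem{DP}
{\sc M.~Delcourt and L.~Postle}, {\em Refined absorption: a new proof of the existence conjecture}, arXiv:2402.17855.

\bibitem{D}
{\sc P.~Delsarte}, {\em Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A, 25 (1978), pp.~226--241.

\bibitem{EGJ}
{\sc S.~Ehard, S.~Glock, and F.~Joos}, {\em Pseudorandom hypergraph matchings}, Combin. Probab. Comput., 29 (2020), pp.~868--885.

\bibitem{FLV}
{\sc A.~Fazeli, S.~Lovett, and A.~Vardy}, {\em Nontrivial $t$-designs over finite fields exist for all $t$}, J. Combin. Theory Ser. A, 127 (2014), pp.~149--160.

\bibitem{G}
{\sc E.~M. Gabidulin}, {\em Theory of codes with maximum rank distance}, Problems Inform. Transmission, 21 (1985), pp.~1--12.

\bibitem{GKLO}
{\sc S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus}, {\em The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc., 284 (2023).

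\bibitem{GJ}
{\sc J.~E. Graver and W.~B. Jurkat}, {\em The module structure of integral designs}, J. Combin. Theory Ser. A, 15 (1973), pp.~75--90.

\bibitem{Ka}
{\sc W.~M. Kantor}, {\em On incidence matrices of finite projective and affine spaces}, Math. Z., 124 (1972), pp.~315--318.

\bibitem{K}
{\sc P.~Keevash}, {\em The existence of designs}, arXiv:1401.3665.

\bibitem{KSS}
{\sc P.~Keevash, A.~Sah, and M.~Sawhney}, {\em The existence of subspace designs}, arXiv:2212.00870.

\bibitem{KL}
{\sc M.~Kiermaier and I.~Landjev}, {\em Designs in projective Hjelmslev spaces}, in Theory and applications of finite fields, Contemp. Math., 579, Amer. Math. Soc., 2012.

\bibitem{KLP}
{\sc G.~Kuperberg, S.~Lovett, and R.~Peled}, {\em Probabilistic existence of regular combinatorial structures}, Geom. Funct. Anal., 27 (2017), pp.~919--972.

\bibitem{LG}
{\sc I.~Landjev and N.~Georgieva}, {\em Conditions for the existence of spreads in projective Hjelmslev spaces}, Des. Codes Cryptogr., 87 (2019), pp.~785--794.

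\bibitem{LV}
{\sc I.~Landjev and P.~Vandendriessche}, {\em On the rank of incidence matrices in projective Hjelmslev spaces}, Des. Codes Cryptogr., 73 (2014), pp.~615--623.

\bibitem{M}
{\sc C.~McDiarmid}, {\em On the method of bounded differences}, in Surveys in combinatorics, 1989, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{PS}
{\sc A.~Putman and S.~V Sam}, {\em Representation stability and finite linear groups}, Duke Math. J., 166 (2017), pp.~2521--2598.

\bibitem{RS}
{\sc D.~K. Ray-Chaudhuri and N.~M. Singhi}, {\em $q$-analogues of $t$-designs and their existence}, Linear Algebra Appl., 114/115 (1989), pp.~57--68.

\end{thebibliography}
\end{document}
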